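\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\class}{\mathcal{G}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cav}{\mathrm{Cav}}
\newcommand{\nr}{\mathrm{NR}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Repeated games with countably many states]{Repeated games of
incomplete information with countably many states: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of F.~Sandomirskiy determines, for a prior distribution $\rho$ on a
countable set, the growth exponent of the maximal variation of
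measure-valued martingales and the slowest rate of convergence of the values
of repeated games with incomplete information on one side.

We give a short elementary proof. Both lower bounds come from one game, in
which the informed player names a set and his opponent names a point, and
from one strategy, which consists of independent coin tosses. The argument
also finds the order of both quantities up to a factor independent of the
number of stages.
\end{abstract}

\maketitle

\section{Introduction}

In the model of R.~Aumann and M.~Maschler~\cite{AM}, a zero-sum game is
repeated $N$ times, and its payoffs depend on a $\rho$-distributed state
$k\in K$ known to Player~1 alone. The difference between the value and its
limit as $N\to\infty$ is called the error term. It is at most a constant
times $\Psi_N(\rho)/N$, where the maximal variation $\Psi_N(\rho)$ is the
largest expected distance that the beliefs of Player~2 can travel in $N$
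stages.

For finite $K$ this gives an error term $O(N^{-1/2})$, and
S.~Zamir~\cite{Zamir} found a game attaining this order.
A.~Neyman~\cite{Neyman} extended the upper bound to all priors of finite
entropy and showed that the order $\sqrt{\ln(\#K)/N}$ is attained when
$\#K\le 2^N$. Arbitrary priors on a countable set were treated by
F.~Sandomirskiy~\cite{S}, who expressed the exponents of the maximal
variation and of the worst error term through the tails of $\rho$
(Theorem~\ref{th_main} below).

The proof in~\cite{S} has three parts. The upper bound combines B.~De~Meyer's
representation of the variation~\cite{DeM} with large deviation estimates.
The lower bound on $\Psi_N$ uses a martingale of repeated median splittings
for heavy tails and the asymptotics of~\cite{DeM} otherwise. Finally, this
lower bound is transferred to a game built from Zamir's example by means of a
theorem of F.~Gensbittel~\cite{Gens}.

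Here we prove the same theorem without these tools. We bound the value of a
simple game from below directly, by a second moment computation valid for
light and heavy tails alike. The lower bound on $\Psi_N$ then follows from the
Aumann--Maschler inequality, so no martingale has to be constructed. The only
game-theoretic facts used without proof are the minimax theorem for finite
games and Kuhn's theorem on behavioral strategies.

Several ingredients are borrowed. The upper bound is the entropy argument
of~\cite[Section~4.1]{Neyman}, where a suggestion of S.~Kwapie\'n is
acknowledged, combined with the separation of large and small atoms
from~\cite{S}. Our game is the game of prediction with expert
advice~\cite{CBL}, in which the expert used for comparison is drawn from
$\rho$. Hiding one biased coin among fair ones is a standard way to bound
regret from below (see~\cite{ACFS}), and second moments of likelihood ratios
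are a standard tool in hypothesis testing (see~\cite[Chapter~2]{Tsybakov}).
A related lower bound, for quantile regret, is proved in~\cite{Negrea}. Our
contribution is to apply these ideas to the present problem, with a bias
adapted to the prior weight of the state.

\section{Repeated games with incomplete information: definitions}

We use the setting of~\cite{S}. Throughout, $K$ is finite or countably
infinite, and $\Delta(K)$ is the set of probability distributions on $K$.

Let $\Gamma=(K,I,J,A)$, where $I$ and $J$ are action sets and
$A:K\times I\times J\to\mathbb{R}$. In the game $\Gamma_N(\rho)$, a state $k$
is drawn from $\rho\in\Delta(K)$ and shown to Player~1 only. At each stage
$n=1,\dots,N$ the players simultaneously choose $i_n\in I$ and $j_n\in J$,
and both observe these choices. Player~1 maximizes, and Player~2 minimizes,
the expectation of $\frac1N\sum_{n=1}^N A^k_{i_n,j_n}$. Strategies are
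behavioral. By Kuhn's theorem, a player who also uses private random
variables can generate the same distribution of the state and the play with
a behavioral strategy, whatever the opponent does.

The non-revealing game $\Gamma_1^{\nr}(\rho)$ is the one-stage game in which
neither player sees $k$. The class $\class(K)$ consists of those $\Gamma$ for
which $I$ and $J$ are at most countable, $\|A\|_\infty=\sup|A^k_{i,j}|$ is
finite, and $\Gamma_N(\rho)$ and $\Gamma_1^{\nr}(\rho)$ have values for all
$\rho$ and $N$. For such $\Gamma$ put
\[
u(\rho)=\val[\Gamma_1^{\nr}(\rho)],\qquad
\err[\Gamma_N(\rho)]=\val[\Gamma_N(\rho)]-\cav[u](\rho).
\]
Here $\cav[u](\rho)$ is the supremum of $\sum_m\beta_m u(\rho_m)$ over all
representations of $\rho$ as a finite convex combination
$\sum_m\beta_m\rho_m$.

\subsection{The maximal variation and the error term}
The maximal variation is
\[
\Psi_N(\rho)=\sup\ \sum_{n=1}^N\E\|\mu_n-\mu_{n-1}\|_1,
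\]
where $\|\cdot\|_1$ is the norm of $\ell^1(K)$ and the supremum is over all
$\Delta(K)$-valued martingales $(\mu_n)$ with $\mu_0=\rho$. The next result
is classical. We recall its proof because our sets may be infinite.

\begin{theorem}[R.~Aumann and M.~Maschler]\label{th_AM}
For $\Gamma\in\class(K)$,
\[
0\le\err[\Gamma_N(\rho)]\le\|A\|_\infty\,\Psi_N(\rho)/N.
\]
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. Given $\rho=\sum_m\beta_m\rho_m$, let Player~1 privately
draw $m$ so that the pair $(m,k)$ has distribution $\beta_m\rho_m(\{k\})$, and
then repeat independently an $\epsilon$-optimal strategy of
$\Gamma_1^{\nr}(\rho_m)$. Given $m$, the state has distribution $\rho_m$ and
is independent of the play. Hence he gets at least
$\sum_m\beta_m u(\rho_m)-\epsilon$, which proves the left inequality.

Now fix any strategy of Player~1. Let $\mu_n$ be the conditional distribution
of $k$ given the first $n$ stages, and let Player~2 use at stage $n$ an
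$\epsilon$-optimal strategy of $\Gamma_1^{\nr}(\mu_{n-1})$. Then $(\mu_n)$ is
a martingale. Replacing $\mu_n$ by $\mu_{n-1}$ in the sum below, we get
\[
\E A^k_{i_n,j_n}=\E\sum_{l\in K}\mu_n(\{l\})A^l_{i_n,j_n}
\le \E u(\mu_{n-1})+\epsilon+\|A\|_\infty\E\|\mu_n-\mu_{n-1}\|_1 .
\]
The random measure $\mu_{n-1}$ has mean $\rho$ and countably many values.
Merging all but finitely many of them into their barycenter changes
$\E u(\mu_{n-1})$ arbitrarily little, since $u$ is bounded. Thus
$\E u(\mu_{n-1})\le\cav[u](\rho)$, and it remains to average over $n$.
\end{proof}

\section{The results}

Write $p_k=\rho(\{k\})$. From now on, sums over $k$ are restricted to states
with $p_k>0$. The prior is non-degenerate if there are at least two such
states. Following~\cite{S}, set
\[
\Z_\varepsilon(\rho)=\sum_k p_k\Big(\ln\frac1{p_k}\Big)^{\frac12-\varepsilon},
\qquad
\varepsilon^*(\rho)=\inf\{\varepsilon\in[0,1/2]\mid \Z_\varepsilon(\rho)<\infty\}
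\]
(note that $\Z_{1/2}=1$), and, with $\ln 0=-\infty$,
\[
\alpha_\Psi(\rho)=\limsup_{N\to\infty}\frac{\ln\Psi_N(\rho)}{\ln N},\qquad
\alpha_\class(\rho)=\sup_{\Gamma\in\class(K)}\limsup_{N\to\infty}
\frac{\ln\err[\Gamma_N(\rho)]}{\ln N}.
\]

\begin{theorem}[F.~Sandomirskiy]\label{th_main}
For every non-degenerate $\rho\in\Delta(K)$,
\[
\alpha_\Psi(\rho)=\alpha_\class(\rho)+1=\frac12+\varepsilon^*(\rho).
\]
\end{theorem}

We obtain it by comparing both quantities with
\[
\Phi_N(\rho)=\sum_k p_k\min\bigg\{1,\sqrt{\frac{\ln(1/p_k)}{N}}\bigg\}.
\]

\begin{theorem}\label{th_upper}
For all $\rho\in\Delta(K)$ and $N\ge1$ we have
$\Psi_N(\rho)\le 2N\Phi_N(\rho)$.
\end{theorem}

\begin{theorem}\label{th_lower}
There is $\G\in\class(K)$, with payoffs in $\{-1,0,1\}$, having the following
property. For every non-degenerate $\rho$ there is $c=c(\rho)>0$ such that
$\err[\G_N(\rho)]\ge c\,\Phi_N(\rho)$ for all sufficiently large $N$.
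\end{theorem}

These two theorems are proved in Sections~\ref{sect_upper}
and~\ref{sect_game}. Together with Theorem~\ref{th_AM} they give, for
non-degenerate $\rho$ and large $N$,
\begin{equation}\label{eq_chain}
c\,\Phi_N(\rho)\le\err[\G_N(\rho)]\le\frac{\Psi_N(\rho)}{N}\le2\Phi_N(\rho).
\end{equation}
Theorem~\ref{th_main} is deduced from this in Section~\ref{sect_exponent}.
We will use two immediate properties of $\Phi_N$:
\begin{gather}
\sqrt N\,\Phi_N(\rho)\ \text{ increases to }\ \Z_0(\rho)\in[0,\infty]
\ \text{ as } N\to\infty,\label{eq_monotone}\\
\Phi_N(\rho)\le N^{\varepsilon-\frac12}\Z_\varepsilon(\rho)
\quad\text{for }\varepsilon\in[0,1/2].\label{eq_moment}
\end{gather}
The first is monotone convergence, and the second follows from
$\min\{1,\sqrt t\}\le t^{\frac12-\varepsilon}$.

\begin{remark}
Theorem~\ref{th_upper} and~\eqref{eq_moment} give the estimate
$\Psi_N(\rho)\le CN^{\frac12+\varepsilon}\Z_\varepsilon(\rho)$ of~\cite{S},
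with $C=2$ in place of $\sqrt2(1+\frac1{2\ln2})$. By dominated convergence
$\Phi_N(\rho)\to0$, so $\cav[u](\rho)$ is indeed the limit of the values.
Finally, \eqref{eq_chain} and~\eqref{eq_monotone} show that
$\Psi_N(\rho)=O(\sqrt N)$ if and only if $\Z_0(\rho)<\infty$. This is the
answer stated in~\cite{S} to a question from~\cite{Neyman}. The supplementary
results of~\cite{S} on uncountable state spaces are not considered here.
\end{remark}

\section{The maximal variation: upper bound}\label{sect_upper}

\begin{lemma}\label{lm_scalar}
If $(M_n)$ is a $[0,1]$-valued martingale with $M_0=p>0$, then
\[
\sum_{n=1}^N\E|M_n-M_{n-1}|\le 2p\min\Big\{N,\sqrt{N\ln(1/p)}\Big\}.
\]
\end{lemma}

The second bound is contained, with a better constant,
in~\cite[Section~4.1]{Neyman}. The proof below passes through square roots
instead of Pinsker's inequality.

\begin{proof}
The bound $2pN$ follows from $|M_n-M_{n-1}|\le M_n+M_{n-1}$. For $a,b>0$ the
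inequality $\ln t\ge1-1/t$, applied to $t=\sqrt{b/a}$, gives
\[
(\sqrt b-\sqrt a)^2\le b\ln b-b\ln a-(b-a).
\]
With $0\ln0=0$, this also holds when $b=0$ and $a\ge0$. Take $a=M_{n-1}$ and
$b=M_n$, noting that $M_n=0$ almost surely on $\{M_{n-1}=0\}$. By the
martingale property, $\E M_n\ln M_{n-1}=\E M_{n-1}\ln M_{n-1}$. Hence the
expectations telescope:
\[
\sum_{n=1}^N\E\big(\sqrt{M_n}-\sqrt{M_{n-1}}\big)^2
\le\E M_N\ln M_N-p\ln p\le p\ln\frac1p .
\]
Also $\sum_{n=1}^N\E\big(\sqrt{M_n}+\sqrt{M_{n-1}}\big)^2\le4pN$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_upper}]
Apply the lemma to $M_n=\mu_n(\{k\})$ and sum over $k$. Coordinates with
$p_k=0$ stay equal to zero and contribute nothing.
\end{proof}

\section{The error term: lower bound}\label{sect_game}

\subsection{The game $\G$}
Player~1 names a finite set $X\subset K$, Player~2 names a point $j\in K$, and
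the payoff is
\[
A^k_{X,j}=\one_X(k)-\one_X(j).
\]

\begin{lemma}\label{lm_class}
$\G\in\class(K)$, and $\err[\G_N(\rho)]=\val[\G_N(\rho)]$.
\end{lemma}

\begin{proof}
The action sets are at most countable and $|A|\le1$. In the non-revealing
game, Player~1 guarantees $0$ by naming $\varnothing$, and Player~2 guarantees
$0$ by drawing $j$ from $\rho$. So $u\equiv0$.

It remains to show that $\G_N(\rho)$ has a value. Take a finite $F\subset K$
with $\rho(F)>0$. The same game on the state set $F$, with prior
$\rho(\cdot\mid F)$, is finite. Let $v$ be its value, and fix optimal
strategies in it.

Let Player~1 name $\varnothing$ at all stages if $k\notin F$. If $k\in F$,
let him follow his optimal strategy, reading every $j\notin F$ as a fixed
point $j_0\in F$. His sets lie in $F$, so $\one_X(j)=0\le\one_X(j_0)$ for such
$j$, and he guarantees $\rho(F)v$.

Let Player~2 follow his optimal strategy, reading every $X$ as $X\cap F$.
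This reading does not change the payoffs when $k\in F$, so he pays at most
$\rho(F)v+\rho(K\setminus F)$. Thus the upper and lower values differ by at
most $\rho(K\setminus F)$, which can be made arbitrarily small.
\end{proof}

\subsection{A strategy of the informed player}
Player~1 forms his set by tossing a coin for each point. All coins are fair
except the one at the true state. He then gains on average unless Player~2
names the true state exactly.

\begin{lemma}\label{lm_coins}
For any numbers $\delta_k\in[0,1]$,
\[
2\,\val[\G_N(\rho)]\ge\sum_k p_k\delta_k-
\bigg(\sum_k p_k^2\delta_k^2(1+\delta_k^2)^N\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a finite set $F$ of states of positive probability. If $k\notin F$,
Player~1 always names $\varnothing$ and gets $0$. If $k\in F$, he names
independent random sets $X_1,\dots,X_N\subset F$. Points of $F$ enter $X_n$
independently: $k$ with probability $(1+\delta_k)/2$, and every other point
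with probability $1/2$.

Fix any strategy of Player~2, and let $\P_k$ be the distribution of the play
in state $k\in F$. Under $\P_k$ the set $X_n$ is independent of $j_n$, and it
contains any given point other than $k$ with probability at most $1/2$.
Therefore the expected payoff in state $k$ at stage $n$ is at least
$\frac12\delta_k\P_k(j_n\ne k)$. The overall expected payoff $g_n$ at this
stage thus satisfies
\begin{equation}\label{eq_stage}
2g_n\ge\sum_{k\in F}p_k\delta_k-\sum_{k\in F}p_k\delta_k\P_k(j_n=k).
\end{equation}

Let $\Q$ be the distribution of the play when all the coins are fair and
Player~2 uses the same strategy. The density of $\P_k$ with respect to $\Q$ is
\[
L_k=\prod_{m=1}^N\Big(1+\delta_k\big(2\cdot\one_{X_m}(k)-1\big)\Big),
\qquad\text{and}\qquad \E_\Q L_k^2=(1+\delta_k^2)^N .
\]
At most one of the events $\{j_n=k\}$, $k\in F$, occurs. Hence
\begin{align*}
\sum_{k\in F}p_k\delta_k\P_k(j_n=k)
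&=\E_\Q\sum_{k\in F}p_k\delta_kL_k\one_{\{j_n=k\}}
\le\E_\Q\bigg(\sum_{k\in F}p_k^2\delta_k^2L_k^2\bigg)^{1/2}\\
&\le\bigg(\sum_{k\in F}p_k^2\delta_k^2(1+\delta_k^2)^N\bigg)^{1/2},
\end{align*}
where the last step is Jensen's inequality. Substitute this
into~\eqref{eq_stage}, average over $n$, and let $F$ increase to the support
of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_lower}]
For $\eta\in(0,1/2]$ take
$\delta_k=\eta\min\big\{1,\sqrt{\ln(1/p_k)/N}\big\}$. Then
$\delta_k^2\le\eta^2\ln(1/p_k)/N$, and so
$(1+\delta_k^2)^N\le p_k^{-\eta^2}$. Lemmas~\ref{lm_class}
and~\ref{lm_coins} give
\begin{equation}\label{eq_B}
\err[\G_N(\rho)]\ge\frac\eta2\Big(\Phi_N(\rho)-\frac{B_\eta}{\sqrt N}\Big),
\qquad
B_\eta=\bigg(\sum_k p_k^{2-\eta^2}\ln\frac1{p_k}\bigg)^{1/2}.
\end{equation}
The terms of the last series are at most $p_k^{3/2}\ln(1/p_k)\le p_k$. By
dominated convergence, $B_\eta\to B_0\le1$ as $\eta\to0$.

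Now $B_0$ and $\Z_0(\rho)$ are the $\ell^2$-norm and the (possibly infinite)
$\ell^1$-norm of the same sequence $p_k\sqrt{\ln(1/p_k)}$. Since $\rho$ is
non-degenerate, this sequence has at least two nonzero terms, whence
$B_0<\Z_0(\rho)$. Fix $\eta$ with $B_\eta<\Z_0(\rho)$.
By~\eqref{eq_monotone} there is $\theta<1$ such that
$B_\eta\le\theta\sqrt N\,\Phi_N(\rho)$ for all large $N$. Then~\eqref{eq_B}
proves the theorem with $c=\eta(1-\theta)/2$.
\end{proof}

\section{The exponents}\label{sect_exponent}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Put $a=\limsup_{N\to\infty}\ln\Phi_N(\rho)/\ln N$. By~\eqref{eq_chain},
$\alpha_\Psi(\rho)=a+1$ and $\alpha_\class(\rho)\ge a$. By
Theorem~\ref{th_AM}, $\alpha_\class(\rho)\le\alpha_\Psi(\rho)-1=a$. It remains
to check that $a+\frac12=\varepsilon^*(\rho)$.

Since $\Phi_1(\rho)>0$, properties~\eqref{eq_monotone} and~\eqref{eq_moment}
give $0\le a+\frac12\le\varepsilon^*(\rho)$. Suppose that
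$a+\frac12<\varepsilon<\varepsilon^*(\rho)$ for some $\varepsilon$. The states
with $2^m\le\ln(1/p_k)<2^{m+1}$ have total probability at most
$\Phi_{2^m}(\rho)$. Therefore
\[
\Z_\varepsilon(\rho)\le1+\sum_{m\ge0}2^{(m+1)(\frac12-\varepsilon)}\,
\Phi_{2^m}(\rho).
\]
This series converges, because $\Phi_{2^m}(\rho)\le2^{m(a+o(1))}$ and
$a+\frac12-\varepsilon<0$. This contradicts $\varepsilon<\varepsilon^*(\rho)$.
\end{proof}

\section{Concluding remarks}

The last section of~\cite{S} asks for the proper normalization of
$\Psi_N(\rho)$. By~\eqref{eq_chain}, it is $N\Phi_N(\rho)$ up to a bounded
factor.

It is also conjectured there that $\limsup$ can be replaced by $\liminf$ in
Theorem~\ref{th_main}. Estimate~\eqref{eq_chain} shows that this is false.
Let $a_m=2^{m!}$, and let $K$ be the disjoint union of sets $K_m$, $m\ge1$,
with $\#K_m=2^{a_{2m+1}}$. Spread the mass $C/a_{2m}$ uniformly over $K_m$,
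where $C\in[1,4]$ is the normalizing constant. Then
$\frac12a_{2m+1}\le\ln(1/p_k)\le2a_{2m+1}$ for $k\in K_m$. Consequently,
\begin{align*}
\Phi_N(\rho)&\ge\frac1{2a_{2m}}=N^{-o(1)}
&&\text{for } N=a_{2m+1},\\
\Phi_N(\rho)&\le\sqrt{\frac{2a_{2m+1}}N}+\frac{2C}{a_{2m+2}}
=N^{-\frac12+o(1)}
&&\text{for } N=a_{2m+2}^2 .
\end{align*}
So $\ln\Psi_N(\rho)/\ln N$ has upper limit $1$ and lower limit $1/2$. By
Theorem~\ref{th_AM}, the lower limit of $\ln\err[\Gamma_N(\rho)]/\ln N$ is at
most $-1/2$ for every $\Gamma\in\class(K)$, although
$\alpha_\class(\rho)=0$.

\begin{thebibliography}{99}

\bibitem{ACFS}
Auer P, Cesa-Bianchi N, Freund Y, Schapire R (2002)
The nonstochastic multiarmed bandit problem.
SIAM J Comput 32(1):48--77

\bibitem{AM}
Aumann R, Maschler M (1995)
Repeated games with incomplete information.
MIT Press, Cambridge

\bibitem{CBL}
Cesa-Bianchi N, Lugosi G (2006)
Prediction, learning, and games.
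Cambridge University Press, Cambridge

\bibitem{DeM}
De Meyer B (1998)
The maximal variation of a bounded martingale and the central limit theorem.
Ann Inst H Poincar\'e Probab Statist 34(1):49--59

\bibitem{Gens}
Gensbittel F (2015)
Extensions of the $\cav(u)$ theorem for repeated games with incomplete
information on one side.
Math Oper Res 40(1):80--104

\bibitem{Negrea}
Negrea J, Bilodeau B, Campolongo N, Orabona F, Roy D (2021)
Minimax optimal quantile and semi-adversarial regret via root-logarithmic
regularizers.
arXiv:2110.14804

\bibitem{Neyman}
Neyman A (2013)
The maximal variation of martingales of probabilities and repeated games with
incomplete information.
J Theor Probab 26:557--567. arXiv:1208.3164

\bibitem{S}
Sandomirskiy F (2014)
Repeated games of incomplete information with large sets of states.
Int J Game Theory 43(4):767--789. arXiv:1205.6791

\bibitem{Tsybakov}
Tsybakov A (2009)
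Introduction to nonparametric estimation.
Springer, New York

\bibitem{Zamir}
Zamir S (1971)
On the relation between finitely and infinitely repeated games with incomplete
information.
Int J Game Theory 1:179--198

\end{thebibliography}
\end{document}
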